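# Configuration entropy and damping of bottomonium excitations in a magnetized plasma: exact results for the whole spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** In holographic models the differential configuration entropy (DCE) indicates how close a heavy meson is to dissociating in the quark gluon plasma. For bottomonium in a magnetized plasma, its behavior is known from numerical work on the four lowest radial levels. We treat all the quasinormal modes analytically, for both polarizations and for a class of dilatons that contains the one fitted to bottomonium. Let $\Gamma=-\mathrm{Im}\,\omega$. We show that the regularized DCE $S$ of every mode exceeds an explicit multiple of $\Gamma$; at zero field, $S>1.077\,\Gamma$. For strongly damped modes at zero field,
$$S=\tfrac{3\pi\ln2}{2}\,\Gamma+\pi^2\left(\tfrac{17}{2}\ln2-\tfrac58\right)T+O(1/\Gamma),$$
whatever the dilaton, and we find both coefficients at finite field. We also show that $S$ grows linearly with the overtone number. The nonregularized DCE diverges at $\Gamma=\pi T$ as a double pole, whose amplitude we determine and bound from below. Every mode for which it is finite reaches this pole at a finite temperature.

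## I. Introduction

Bottomonium states produced in a heavy ion collision can survive into the quark gluon plasma, and their yields carry information about its temperature and magnetic field [1, 2]. In holographic models these states are quasinormal modes of a vector field outside a black hole. The imaginary part of the frequency gives the damping of the state.

A second indicator of instability is the configuration entropy of Gleiser and Stamatopoulos [3]. It has been computed for quarkonium in the vacuum [4], at finite temperature [5], at finite density [6], in a magnetic field [7] and with higher curvature corrections [8]. We use the differential version [9]. For a density $R(z)\ge0$ on $0\le z\le z_h$, it is
$$S=-\int_{-\infty}^{\infty}\epsilon\ln\epsilon\;\mathrm dk,\qquad \epsilon(k)=\frac{|\tilde R(k)|^2}{|\tilde R(0)|^2},\qquad \tilde R(k)=\int_0^{z_h}R\,\mathrm e^{-\mathrm ikz}\,\mathrm dz . \tag{1}$$
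Since $R\geq0$, the denominator of $\epsilon$ is the maximum of $|\tilde R|^2$.

The closest earlier work is that of Braga, Ferreira and Ferreira [10], who computed (1) numerically for four radial levels of bottomonium in a magnetic field. They introduced a regularized energy density and found that its DCE increases over these levels, but they concluded that it should not be read as a quantitative measure of dissociation. They also found that the DCE of the nonregularized density diverges when $-\mathrm{Im}\,\omega=\pi T$. They traced this to a loss of square integrability and proposed it as a melting criterion. To our knowledge, no relation between the DCE and the damping rate has been derived, there or in later work, and the form of the divergence has not been found.

Here we obtain four results for the model of [10], with no restriction to low levels.

1. The regularized DCE bounds the damping rate of every mode, with a constant independent of the dilaton: equation (26).
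2. At large damping it is a linear function of the damping rate, with explicit slope and intercept: equation (31). It grows linearly with the overtone number: equation (34).
3. The nonregularized DCE has a double pole at melting, with an amplitude bounded below independently of the dilaton: equations (36) and (37).
4. Every mode with finite nonregularized DCE has a finite melting temperature. This follows from the identity (39).

No modes are computed numerically. The decimals we derive are values of closed formulas.

Section II describes the model, and section III establishes the properties of the spectrum that we need. In section IV we derive a differential inequality for the energy density. Sections V and VI treat the regularized and the nonregularized DCE, and section VII contains the conclusions.

## II. Holographic model in a magnetized plasma

The mesons are described by a vector field with Lagrangian proportional to $\sqrt{-g}\,\mathrm e^{-\phi(z)}F^*_{mn}F^{mn}$. As in [10], the background is the metric of [11], here with unit AdS radius:
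$$\mathrm ds^2=\frac1{z^2}\left[-f\,\mathrm dt^2+d\,(\mathrm dx_1^2+\mathrm dx_2^2)+h\,\mathrm dx_3^2+\frac{\mathrm dz^2}{f}\right]. \tag{2}$$
Set $u=z/z_h$, $s=1-u$ and $b=\frac23(eB/1.6)^2z_h^4$. Then
$$f=1-u^4+b\,u^4\ln u,\qquad h=1+4b\,\mathcal I,\qquad d=1-2b\,\mathcal I,\qquad \mathcal I(u)=\int_0^u\frac{t^3\ln t}{1-t^4}\,\mathrm dt, \tag{3}$$
and the temperature is
$$T=\frac{|f'(z_h)|}{4\pi}=\frac{4-b}{4\pi z_h}. \tag{4}$$
A prime denotes $\partial_z$. The metric is perturbative in $b$, and we take $0\le b\le1$. The function $\mathcal I$ decreases from $0$ to $-\pi^2/96$. Outside the horizon we therefore have $0<h\le1\le d$, and also $0<f\le1$.

The dilaton fitted to bottomonium is [10, 12]
$$\phi=\kappa^2z^2+Mz+\tanh\left(\frac1{Mz}-\frac{\kappa}{\sqrt{\Gamma_b}}\right), \tag{5}$$
with $\kappa=2.45$ GeV, $\sqrt{\Gamma_b}=1.55$ GeV and $M=6.2$ GeV. We assume only that $\phi$ is real for $z>0$ and analytic in a sector $|\arg z|<\theta_0$, with $\phi'$ and $\phi''$ bounded on bounded parts of the sector. The dilaton (5) satisfies this with $\theta_0=\pi/8$. Indeed, its poles have $|\arg z|\geq\arctan(\pi\sqrt{\Gamma_b}/2\kappa)>\pi/8$, and the derivatives of its last term vanish exponentially as $z\to0$ in the sector. The quadratic soft wall and $\phi=0$ are also covered.

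For a meson at rest the field is $v(z)\mathrm e^{-\mathrm i\omega t}$. In the tortoise coordinate $y=\int_0^z\mathrm dz/f$, the equations of motion of [10] become
$$(Pv_y)_y+\omega^2Pv=0,\qquad P=\frac{\mathrm e^{-\phi}\chi}{z}. \tag{6}$$
Here $\chi=\sqrt h$ for transverse polarization and $\chi=d/\sqrt h$ for longitudinal polarization.

We will use two properties of the metric. The first is
$$q(u)\equiv\frac{4-b}{f}-\frac1s\;\ge\;q(1)=q_1\equiv\frac{12-7b}{2(4-b)}>0 . \tag{7}$$
To see this, note that
$$-\frac{\partial_uf}{4-b}=u^3\left[1-(3-2q_1)\ln u\right]\le u^{2q_1}\le \mathrm e^{-2q_1s}\le\frac1{(1+q_1s)^2}.$$
Integrating from the horizon gives $f\le(4-b)s/(1+q_1s)$, which is (7). The second concerns the weight $w=z^3/(d\sqrt h)$:
$$\frac{w'}{w}=\frac3z+\frac{2b}{z_h}\,|\partial_u\mathcal I|\left(\frac1h-\frac1d\right)\ge\frac3z . \tag{8}$$

## III. Quasinormal modes

Write $\omega=\Omega-\mathrm i\Gamma$ and $a=\Gamma/2\pi T$. We split the field into infalling and outgoing amplitudes, $A_\pm=\sqrt P\,(v_y\pm\mathrm i\omega v)$. Equation (6) then becomes a system of Zakharov–Shabat type [13]:
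$$\partial_yA_\pm=\pm\mathrm i\omega A_\pm+\mu A_\mp,\qquad \mu=-\frac{P_y}{2P}=\frac{f\nu}{2},\qquad \nu=\frac1z+\phi'-\frac{\chi'}{\chi}. \tag{9}$$
The energy $E=|A_+|^2+|A_-|^2$ and the flux $J=|A_+|^2-|A_-|^2$ obey
$$J_y=2\Gamma E,\qquad |J|\le E . \tag{10}$$

A quasinormal mode satisfies $v(0)=0$ and, near the horizon,
$$v=s^{-\mathrm i\omega/4\pi T}\sum_{l\ge0}a_ls^l,\qquad a_0\ne0 . \tag{11}$$
The Dirichlet condition gives $A_\pm=O(\sqrt y)$, so $J(0)=0$. The infalling condition gives $J>0$ at large $y$. By (10), every mode therefore has $\Gamma>0$, and $J$ is positive and increasing for $y>0$.

To pass from statements about $\Gamma$ to statements about the overtone number, we must know how the modes are distributed. We use the standard tools of resonance theory, namely complex rotation and entire functions; for the latter see [14]. Below, $c$ and $C$ are positive constants. They may depend on the background and the dilaton, locally uniformly in $T$ and $B$, but they do not depend on $\omega$.

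*The infalling solution.* The variable $\zeta=\mathrm e^{-4\pi Ty}$ equals $s$ times an analytic function that does not vanish at the horizon. Hence $\mu=\sum_{l\ge1}\mu_l\zeta^l$ there. Put $A^{\rm in}_\pm=\mathrm e^{\mathrm i\omega y}\sum_lc_l^\pm\zeta^l$ with $c_0^+=1$ and $c_0^-=0$. For $l\geq1$, equation (9) gives
$$-4\pi Tl\,c_l^+=\sum_{j=1}^l\mu_jc^-_{l-j},\qquad (2\mathrm i\omega-4\pi Tl)\,c_l^-=\sum_{j=1}^l\mu_jc^+_{l-j}. \tag{12}$$
Use the norm $\|c\|=\sum_l|c_l|\mathrm e^{-2\pi TlY}$, with $Y$ so large that $\|\mu\|\le\pi T$. Let $D=\min_{l\ge1}|2\mathrm i\omega-4\pi Tl|$. Applied to partial sums, (12) gives $\|c^+-1\|\le\|c^-\|/4$ and $\|c^-\|\le\pi T\|c^+\|/D$. For $D\ge\pi T$ and $\mathrm{Re}\,y\ge Y/2$ the series therefore converge, and
$$\mathrm e^{-\mathrm i\omega y}\,(A_+^{\rm in},A_-^{\rm in})=(1,0)+O(T/D). \tag{13}$$
The solution is meromorphic in $\omega$, with at most simple poles at $\omega=-2\pi\mathrm iTl$, $l\geq1$.

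*The Dirichlet solution.* The function $\psi=\sqrt P\,v$ solves a Schrödinger equation with potential $\mu^2-\mu_y=3/(4y^2)+U$. By our assumption on $\phi$, there is a $\theta\in(0,\pi/3]$ such that $U$ is analytic and $|U|\le C/|y|$ for $0<|y|\le Y$, $|\arg y|\le\theta$.

Lemma 2.2 of [15] states the following for real $y$ and $yU\in L^1$. The solution with $\psi\sim y^{3/2}$ is entire in $\omega$. With $\mathsf J_1$ the Bessel function, it satisfies
$$\left|\psi-\frac{2\sqrt y}{\omega}\,\mathsf J_1(\omega y)\right|\le C\left(\frac{y}{1+|\omega|y}\right)^{3/2}\mathrm e^{|\mathrm{Im}\,\omega y|}\int_0^y\frac{t\,|U|\,\mathrm dt}{1+|\omega|t}. \tag{14}$$
The $y$ derivative of the difference satisfies the same bound with $3/2$ replaced by $1/2$. The proof iterates a Volterra equation and uses only $|U|$. It therefore applies along each ray of our sector, where it gives the analytic continuation of $\psi$.

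The integral in (14) is $O(\ln|\omega|/|\omega|)$, and $A^{\rm D}_\pm=\psi_y+\mu\psi\pm\mathrm i\omega\psi$. For $|y|=Y$, $\mathrm{Re}(\omega y)\ge0$ and $|\omega|\to\infty$, the Bessel asymptotics give
$$A^{\rm D}_\pm=\sqrt{\frac{8}{\pi\omega}}\left[\pm\mathrm i\,\mathrm e^{\pm\mathrm i(\omega y-3\pi/4)}+o\!\left(\mathrm e^{|\mathrm{Im}\,\omega y|}\right)\right]. \tag{15}$$

*The frequencies as zeros of an entire function.* The Wronskian $W=A_+^{\rm D}A_-^{\rm in}-A_-^{\rm D}A_+^{\rm in}$ does not depend on $y$. With $\Gamma_{\rm E}$ the Euler gamma function,
$$F(\omega)=\frac{W(\omega)}{\Gamma_{\rm E}(1-\mathrm i\omega/2\pi T)}$$
is entire, and its zeros are the quasinormal frequencies. This is immediate except at $\omega=-2\pi\mathrm iTl$, where $F$ is proportional to the residue of $W$. At such a point there are two cases.

- Suppose the last sum in (12) is nonzero at order $l$. Then no solution of the form (11) exists, and the residue of $A^{\rm in}$ is a nonzero solution that decays like $\mathrm e^{-\Gamma y}$. The Dirichlet solution does not decay, because its flux increases. Hence $F\ne0$.
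- Suppose that sum vanishes. Then $F=0$ and $c_l^-$ is free, so every solution is a series of the above form. The Dirichlet solution has $c_0^+\ne0$, again because it does not decay. It is therefore a mode.

*Distribution of the frequencies.* For $|\arg\omega|\le\theta$, evaluate $W$ at $y=Y\mathrm e^{-\mathrm i\arg\omega}$, where $\omega y$ is real. Equations (13) and (15) give $|W|\sim\sqrt{8/\pi|\omega|}$, so $W\neq0$ for large $|\omega|$. The spectrum is symmetric under $\omega\to-\bar\omega$. Hence all modes outside a fixed disk have $\Gamma\ge|\omega|\sin\theta$.

Let $N(r)$ count the zeros of $F$ in $|\omega|\le r$ with multiplicity. By (13), (14) and the maximum principle, the entire function $W\sin(\mathrm i\omega/2T)$ is bounded by $C\mathrm e^{C|\omega|}$. Its zeros include those of $F$, so Jensen's formula gives $N(r)\le Cr$. The same estimates show that $F$ has order at most one.

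For a lower bound on $N$, take $\omega=\mathrm i\tau$ with $\tau\to\infty$. There (13) and (15) give $\ln|W|=O(\ln\tau)$. We evaluate $\ln|F(2\mathrm i\tau)|-2\ln|F(\mathrm i\tau)|$ once with Stirling's formula and once with the Hadamard product, whose exponential factors cancel in this combination. The result is
$$-\frac{\tau\ln2}{\pi T}+O(\ln\tau)=\sum_n\ln\left|\frac{1+2\xi_n}{(1+\xi_n)^2}\right|,\qquad \xi_n=-\frac{\mathrm i\tau}{\omega_n}. \tag{16}$$
Since $\mathrm{Re}\,\xi_n>0$, each term is at least $-\ln(1+|\xi_n|)\ge-|\xi_n|^{1/2}$. When $|\xi_n|\le1/2$, it is also at least $-2|\xi_n|^2$. Split the sum at $|\omega_n|=L\tau$, with $L\ge2$, and use $N(r)\le Cr$ in both parts. This gives
$$c\,\tau\le C\sqrt{\tau N(L\tau)}+C\tau/L .$$
Fixing a large $L$, we find $N(r)\ge cr$ for large $r$.

There are thus infinitely many modes, and $\Gamma$ is comparable to $|\omega|$. Numbering the modes $n=1,2,\dots$ by increasing damping, with multiplicity, we obtain
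$$cn\le\Gamma_n\le Cn . \tag{17}$$

## IV. Energy density

Up to a factor independent of $z$, the energy density of a transverse mode is $z^2\mathrm e^{-\phi}(|\omega v|^2+f^2|v'|^2)/d$. For a longitudinal mode, $h$ replaces $d$ [10]. In terms of the amplitudes $A_\pm$, the dilaton and the polarization disappear from this expression. The density $\rho$ and the regularized density $R$ of [10] are
$$\rho=wE,\qquad R=s^a\rho . \tag{18}$$
The function $R$ is continuously differentiable on $[0,z_h]$. It vanishes at $z=0$ and is positive elsewhere.

The regularization has a geometric meaning. Restoring the time dependence $\mathrm e^{-2\Gamma t}$ shows that $R$ is the same component $T_{tt}$, evaluated on a surface of constant $t+(\ln s)/4\pi T$. Such surfaces cross the future horizon.

Define $G=w\,s^a\mathrm e^{2\Gamma y}$. By (7) and (8),
$$\frac{G'}{G}=\frac{w'}{w}+\frac{a\,q(u)}{z_h}\ge\frac3z+\lambda,\qquad \lambda\equiv\frac{a\,q_1}{z_h}=\frac{12-7b}{(4-b)^2}\,\Gamma . \tag{19}$$
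Now consider the regularized flux $Q=w\,s^aJ$. It satisfies $0\le Q\le R$, $Q(0)=0$ and $Q(z_h)=R(z_h)$. Equation (10) becomes
$$Q'=\frac{G'}{G}\,Q+\frac{2\Gamma}{f}\,(R-Q). \tag{20}$$
Both terms on the right are nonnegative, and neither coefficient contains the dilaton.

Put $\Lambda=\lambda+3/z_h$ and $\lambda_*=\min(\Lambda,2\Gamma)$. Since $\lambda\le3\Gamma/4$, we have $\lambda_*\ge\lambda$. Equation (20) gives $Q'\ge\lambda_*R$ and $Q'\ge\Lambda Q$. Integrating these inequalities,
$$R(z)\ge\lambda_*\int_0^zR(\bar z)\,\mathrm d\bar z,\qquad Q(z)\le R(z_h)\,\mathrm e^{-\Lambda(z_h-z)} . \tag{21}$$
Damping thus forces the regularized energy to be concentrated, whatever the shape of the potential.

We will also need the slope of $R$. The ratio $r=A_-/A_+$ has $|r|<1$, because $J>0$. Equation (9) gives
$$\frac{R'}{R}=\frac{G'}{G}+\frac{4\left(\mu\,\mathrm{Re}\,r-\Gamma|r|^2\right)}{f\,(1+|r|^2)}, \tag{22}$$
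$$r_y=-2\mathrm i\omega r+\mu\,(1-r^2). \tag{23}$$

## V. DCE from the regularized density

*A bound for every mode.* We use the entropic uncertainty relation of Beckner and of Białynicki-Birula and Mycielski [16, 17]. It states that a function $g$ of unit $L^2$ norm and its unitary Fourier transform $\hat g$ satisfy
$$-\int|g|^2\ln|g|^2\,\mathrm dz-\int|\hat g|^2\ln|\hat g|^2\,\mathrm dk\ge\ln(\pi\mathrm e), \tag{24}$$
whenever both integrals exist. Normalize $\int R\,\mathrm dz=1$, and take $g=R/\sqrt Z$ with $Z=\int R^2\mathrm dz$. Then $|\hat g|^2=\epsilon/2\pi Z$. Both integrals exist, since $R$ is bounded and $\epsilon=O(k^{-2})$. The two terms on the left of (24) are
$$-\frac2Z\int R^2\ln\frac RZ\,\mathrm dz-\ln Z\qquad\text{and}\qquad\frac{S}{2\pi Z}+\ln(2\pi Z).$$
Change variable to $m=\int_0^zR\,\mathrm d\bar z$, so that $Z=\int_0^1R\,\mathrm dm$. Then (24) reads
$$S\ge4\pi\int_0^1R\,\ln\left(\sqrt{\frac{\mathrm e}{2}}\,\frac RZ\right)\mathrm dm . \tag{25}$$

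Define $\eta>0$ by $\cosh\eta=\sqrt{\mathrm e/2}$, and let $\Phi(m)=\max(1,m\,\mathrm e^\eta)$. Its integral over $[0,1]$ is $\cosh\eta$. Thus $R/Z$ and $\Phi/\cosh\eta$ are both probability densities in $m$. Their relative entropy is nonnegative, so the integral in (25) is at least $\int_0^1R\ln\Phi\,\mathrm dm$.

Now $\ln\Phi\ge0$, and (21) says that $R\ge\lambda_*m$. Therefore
$$S\ge4\pi\lambda_*\int_{\mathrm e^{-\eta}}^1m\ln(m\,\mathrm e^\eta)\,\mathrm dm .$$
Doing the integral gives the first result. **Every quasinormal mode satisfies**
$$\boxed{\;S\ge c_*\min\left(\frac{12-7b}{(4-b)^2}\,\Gamma+\frac3{z_h},\;2\Gamma\right),\qquad c_*=\pi\left(2\eta-1+\mathrm e^{-2\eta}\right)>1.4369 .\;} \tag{26}$$
At $B=0$ this implies $S>1.077\,\Gamma$. It implies $S>\Gamma$ for all $b\le0.4$, which at $T=300$ MeV covers fields up to $eB=1.3\ \mathrm{GeV}^2$. A state with small DCE is therefore necessarily long lived.

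*Strongly damped modes.* We now fix the background and let $\Gamma\to\infty$. All estimates are uniform in $\Omega$. The large parameter is $\ell=\lambda z_h$.

Consider first $z\ge z_h/2$. Let $y_0$ be the value of $y$ at $z_h/4$. For $y\ge y_0$ we have $|\mu|\le Cf$, and $f$ is comparable to $\mathrm e^{-4\pi Ty}$. Integrating (23) with $|r|<1$ gives, for $z\ge z_h/2$ and $\Gamma\ge4\pi T$,
$$|r(y)|\le\mathrm e^{-2\Gamma(y-y_0)}+2\int_{y_0}^y\mathrm e^{-2\Gamma(y-\bar y)}|\mu|\,\mathrm d\bar y\le\frac{Cf}{\Gamma}. \tag{27}$$
The last term of (22), the only one that involves the dilaton, is then $O(s/\Gamma)$.

Expanding (3) at the horizon gives $f=(4-b)\,s\,(1-q_1s+q_2s^2+\dots)$, with $q_2=(12-13b)/[3(4-b)]$. Hence $q=q_1+(q_1^2-q_2)s+O(s^2)$, and (22) becomes
$$-\partial_s\ln R=\ell+\alpha+2\ell\gamma s+O(s+\ell s^2),\qquad \alpha=z_h\frac{w'(z_h)}{w(z_h)},\qquad \gamma=\frac{q_1^2-q_2}{2q_1}.$$
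By (19), we also have $-\partial_s\ln R\ge\ell/2$ throughout this region when $\Gamma$ is large.

Consider next $z\le z_h/2$. Here (22) gives $|R'|\le C\Gamma R/z$. Equations (19) and (20) give $(Q/z)'\ge\lambda R/z$. Combining these with (21),
$$\int_0^{z_h/2}\left(\lambda R+|R'|\right)\mathrm dz\le C\Gamma\int_0^{z_h/2}\frac Rz\,\mathrm dz\le C\,Q(z_h/2)\le C\,R(z_h)\,\mathrm e^{-\ell/2}. \tag{28}$$

Put $\sigma=\ell s$ and $p(\sigma)=R/R(z_h)$, with $p=0$ for $\sigma>\ell$. For $\sigma\le\ell/2$ we have shown that $p\le\mathrm e^{-\sigma/2}$ and that
$$-\partial_\sigma\ln p=1+\frac{\alpha+2\gamma\sigma}{\ell}+O\!\left(\frac{\sigma+\sigma^2}{\ell^2}\right).$$
Integrating and expanding the exponential,
$$p=\mathrm e^{-\sigma}\left(1-\frac{\alpha\sigma+\gamma\sigma^2}{\ell}\right)+p_1, \tag{29}$$
where $|p_1|+|\partial_\sigma p_1|\le C\ell^{-2}(1+\sigma)^4\mathrm e^{-\sigma/2}$ for $\sigma\le\ell/2$. Together with (28), this gives $\int_0^\infty(|p_1|+|\partial_\sigma p_1|)\,\mathrm d\sigma=O(\ell^{-2})$.

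An integration by parts then bounds the Fourier transform of $p_1$ by $C\ell^{-2}/(1+|t|)$, where $t=k/\lambda$. Consequently
$$(1+\mathrm it)\int_0^\infty p\,\mathrm e^{-\mathrm it\sigma}\mathrm d\sigma=1-\frac1\ell\left[\frac{\alpha}{1+\mathrm it}+\frac{2\gamma}{(1+\mathrm it)^2}\right]+O(\ell^{-2}),$$
uniformly in $t$. With $t=\tan\vartheta$, the modal fraction is
$$\epsilon=\cos^2\vartheta\left[1+\frac{\Delta}{\ell}+O(\ell^{-2})\right],\qquad \Delta=\alpha\,(1-\cos2\vartheta)+\gamma\,(3-2\cos2\vartheta-\cos4\vartheta). \tag{30}$$
The error is relative and uniform, so we may expand under the integral in (1):
$$S=\lambda\int_{-\pi/2}^{\pi/2}\left[-2\ln\cos\vartheta+\left(-2\ln\cos\vartheta-1\right)\frac\Delta\ell\right]\mathrm d\vartheta+O(\lambda\ell^{-2}).$$
The Fourier series $-2\ln\cos\vartheta=2\ln2-2\cos2\vartheta+\cos4\vartheta-\dots$ evaluates this integral. We obtain the second result. **As $\Gamma\to\infty$,**
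$$\boxed{\;S=2\pi\ln2\;\frac{12-7b}{(4-b)^2}\,\Gamma+\frac{2\pi\alpha\ln2+6\pi\gamma\left(\ln2-\frac14\right)}{z_h}+O(1/\Gamma).\;} \tag{31}$$
Since $\partial_u\mathcal I(1)=-1/4$, the coefficients are
$$\alpha=3+\frac b2\left(\frac1{1-\pi^2b/24}-\frac1{1+\pi^2b/48}\right),\qquad \gamma=\frac{12-7b}{4(4-b)}-\frac{12-13b}{3(12-7b)} . \tag{32}$$
At $B=0$ we have $\alpha=3$, $\gamma=5/12$ and $z_h=1/\pi T$, so that
$$S=\frac{3\pi\ln2}{2}\,\Gamma+\pi^2\left(\frac{17}{2}\ln2-\frac58\right)T+O(1/\Gamma)\simeq3.266\,\Gamma+51.98\,T . \tag{33}$$

Neither the slope nor the intercept in (31) depends on the dilaton, the polarization or the thermal mass $\Omega$. At fixed $T$ and $B$, the DCE of a strongly damped mode therefore determines its damping rate up to an error $O(1/\Gamma)$. In particular, for large $\Gamma_n$ we have $S_{n'}>S_n$ whenever $\Gamma_{n'}>\Gamma_n+C/\Gamma_n$. Combining (31) with (17) gives
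$$cn\le S_n\le Cn\qquad\text{for all }n\ge1 . \tag{34}$$

As an example, for $\phi=0$ and $B=0$ the frequencies are $2\pi Tn(\pm1-\mathrm i)$, with $n=1,2,\dots$ [18]. By (33), the gap between the entropies of consecutive pairs tends to $3\pi^2T\ln2$.

## VI. DCE from the nonregularized density

Let $S_\rho$ denote (1) computed with $\rho$ in place of $R$. For $a\ge1$ the density is not integrable and $S_\rho$ is undefined, so we take $0<a<1$.

*The divergence.* Write $g(s)=z_hR/\int_0^{z_h}\rho\,\mathrm dz$, extended by zero for $s>1$. With $t=kz_h$,
$$\epsilon=\left|\int_0^\infty s^{-a}g(s)\,\mathrm e^{\mathrm its}\,\mathrm ds\right|^2 .$$
The function $s^{-a}[g(s)-g(0)\mathrm e^{-s}]$ is continuous, vanishes at $s=0$ and has an integrable derivative. Its Fourier transform is therefore $O(1/|t|)$. The transform of $s^{-a}\mathrm e^{-s}$ is $\Gamma_{\rm E}(1-a)(1-\mathrm it)^{a-1}$. For large $|t|$ it follows that
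$$\epsilon=\frac{K}{|t|^{1+\delta}}\left[1+O(|t|^{-a})\right],\qquad \delta=1-\frac{\Gamma}{\pi T},\qquad K=\left[\frac{\Gamma_{\rm E}(1-a)\,z_h\,R(z_h)}{\int_0^{z_h}\rho\,\mathrm dz}\right]^2 . \tag{35}$$
Hence $S_\rho$ is finite exactly when $\delta>0$. This confirms the threshold of [10]. By (17), only finitely many modes have finite $S_\rho$ in a given background.

Now follow a mode as $T$ or $B$ varies continuously up to a point where $\delta=0$, approached from $\delta>0$. Near that point $D\ge\pi T$. The solutions of section III then depend continuously on the parameters, so $g$ stays bounded in $C^1[0,1]$ and $K$ tends to a limit $K_c>0$. The estimate (35) is therefore uniform, and for $t\ge2$,
$$-\epsilon\ln\epsilon=\frac{K\left[(1+\delta)\ln t-\ln K\right]}{t^{1+\delta}}+O\!\left(t^{a-2}\ln t\right).$$
The remainder and the range $|t|\le2$ give bounded contributions to $S_\rho$. We use $\int_1^\infty t^{-1-\delta}\mathrm dt=1/\delta$ and $\int_1^\infty t^{-1-\delta}\ln t\,\mathrm dt=1/\delta^2$ to obtain the third result. **As $\delta\to0^+$,**
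$$\boxed{\;S_\rho=\frac{2K}{z_h}\left[\frac1{\delta^2}+\frac{1-\ln K}{\delta}\right]+O(1).\;} \tag{36}$$

No choice of dilaton can make the amplitude small. By (7) we have $f\le4\pi Tz_hs$, so (20) gives $R\le Q-(s/a)\,\partial_sQ$. Integrating by parts and using (21),
$$\int_0^1s^{-a}R\,\mathrm ds\le\frac1a\int_0^1s^{-a}Q\,\mathrm ds\le\frac{R(z_h)\,\Gamma_{\rm E}(1-a)}{a\,(\Lambda z_h)^{1-a}} .$$
Since $\Lambda z_h=3+aq_1$, it follows that
$$K\ge a^2\,(3+aq_1)^{2-2a},\qquad K_c\ge\frac{6+q_1}{8}. \tag{37}$$
At zero field this gives $K_c\ge15/16$.

Suppose that $a(T)$ crosses $1/2$ at $T_c$ with nonzero slope. Then (36) becomes
$$S_\rho\sim\frac{K_c}{2z_h\,(\partial_Ta)^2\,(T_c-T)^2}. \tag{38}$$
The same formula holds with $eB$ in place of $T$ when the field drives the melting. In either case $S_\rho^{-1/2}$ vanishes linearly at the melting point, which can thus be located by extrapolation from finite values.

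*Existence of the melting temperature.* The divergence is seen in [10] for individual levels. We now show that it cannot be avoided. The method is an integral identity, in the spirit of the stability argument of Horowitz and Hubeny [19], but with weight $1/\mu$.

Assume that $\nu>0$ on $(0,z_h]$, and consider a mode with $a<1$. For $\Pi=\bar A_+A_-$, equation (9) gives
$$\Pi_y=-2\mathrm i\Omega\,\Pi+\mu E,\qquad \partial_y|A_-|^2=-2\Gamma|A_-|^2+2\mu\,\mathrm{Re}\,\Pi .$$
Both $\Pi$ and $|A_-|^2/\mu$ vanish at the boundary. They also vanish at the horizon, where they are $O(\zeta^{1-a})$. If $\Omega=0$, the first equation would give $\int\mu E\,\mathrm dy=0$, which is impossible. Hence $\Omega\ne0$, and
$$\partial_y\left(\frac{|A_-|^2}{\mu}+\frac{\mathrm{Im}\,\Pi}{\Omega}\right)=-\left(\frac{\mu_y}{\mu}+2\Gamma\right)\frac{|A_-|^2}{\mu}.$$
The amplitude $A_-$ cannot vanish identically, by (9). Integrating, we find that the damping rate is a weighted average of a background quantity:
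$$2\Gamma=\frac{\displaystyle\int_0^\infty\left(-f'-\frac{f\nu'}{\nu}\right)\frac{|A_-|^2}{\mu}\,\mathrm dy}{\displaystyle\int_0^\infty\frac{|A_-|^2}{\mu}\,\mathrm dy}. \tag{39}$$

Let $T\to\infty$ at fixed $B$, so that $z_h\to0$ and $b\to0$. Uniformly on $(0,z_h]$ we then have $z\nu\to1$, $z^2\nu'\to-1$ and $f/(1-u^4)\to1$. In particular $\nu>0$. Also $-z_hf'\ge(4-b)u^3$. Therefore
$$z_h\left(-f'-\frac{f\nu'}{\nu}\right)\ge(1-o(1))\left(3u^3+\frac1u\right)\ge(1-o(1))\,\frac4{\sqrt3}.$$
By (39) and (4), any mode with $a<1$ then has $a\ge(1-o(1))/\sqrt3$. Since $1/\sqrt3>1/2$, there is a temperature $T_*(B)$ at and above which all modes have $a>1/2$.

Take a mode with $a<1/2$ at some temperature $T_0$, and raise $T$ at fixed $B$. The zeros of $F$ move continuously and cannot reach the real axis. They cannot escape to infinity while $a\le1/2$, because the zero-free sector of section III is uniform for $T_0\le T\le T_*$. This gives the fourth result. **Every continuous continuation of a mode with finite $S_\rho$ reaches $\Gamma=\pi T$ at a first temperature $T_c<T_*$, where $S_\rho$ diverges according to (36).**

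## VII. Conclusions

We have derived the behavior of the DCE over the whole quasinormal spectrum of holographic bottomonium at rest in a magnetized plasma. The main tool is the flux equation (20), whose coefficients are fixed by the metric and the damping rate.

The regularized DCE carries quantitative information about dissociation. It bounds the damping rate of each mode through (26), and for strongly damped modes it determines that rate through (31). The increase over four levels reported in [10] extends to linear growth along the entire tower. The slope and the intercept of (31) both change with the magnetic field. Even in this regime, therefore, a variation of the DCE with $eB$ is not simply proportional to the variation of $\Gamma$.

For the nonregularized DCE we found the singular terms at the melting point, bounded their amplitude, and showed that every mode for which it is finite reaches that point. As in [10], these statements refer to the Fourier transform in $z$. Using proper distance instead would change the singularity of $\rho$ from the power $-a$ to $-2a$, and would move the threshold to $a=1/4$.

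Some questions remain open. At zero field, the best constant in the inequality $S\ge\mathrm{const}\times\Gamma$ lies between $1.077$ and $3.267$, by (26) and (33), and we have not determined it. We have not proved that the lowest levels are strictly ordered, or that the DCE of a given level increases with $eB$. For these two properties the evidence remains numerical [10].

## References

[1] J. Casalderrey-Solana, H. Liu, D. Mateos, K. Rajagopal and U. A. Wiedemann, *Gauge/String Duality, Hot QCD and Heavy Ion Collisions*, arXiv:1101.0618.

[2] A. Rothkopf, Phys. Rept. **858**, 1 (2020).

[3] M. Gleiser and N. Stamatopoulos, Phys. Lett. B **713**, 304 (2012).

[4] N. R. F. Braga and R. da Rocha, Phys. Lett. B **776**, 78 (2018), arXiv:1710.07383.

[5] N. R. F. Braga, L. F. Ferreira and R. da Rocha, Phys. Lett. B **787**, 16 (2018), arXiv:1808.10499.

[6] N. R. F. Braga and R. da Mata, Phys. Rev. D **101**, 105016 (2020), arXiv:2002.09413.

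[7] N. R. F. Braga and R. da Mata, Phys. Lett. B **811**, 135918 (2020), arXiv:2008.10457.

[8] Y.-Q. Zhao and D. Hou, *Configuration entropy of Υ(1S) state in strong coupling plasma*, arXiv:2305.07087.

[9] M. Gleiser, M. Stephens and D. Sowinski, Phys. Rev. D **97**, 096007 (2018).

[10] N. R. F. Braga, Y. F. Ferreira and L. F. Ferreira, *Configuration entropy and stability of bottomonium radial excitations in a plasma with magnetic fields*, arXiv:2110.04560.

[11] D. Dudal, D. R. Granado and T. G. Mertens, Phys. Rev. D **93**, 125004 (2016).

[12] N. R. F. Braga and L. F. Ferreira, Phys. Lett. B **783**, 186 (2018), arXiv:1802.02084.

[13] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **34**, 62 (1972).

[14] M. Zworski, J. Funct. Anal. **73**, 277 (1987).

[15] A. Kostenko, A. Sakhnovich and G. Teschl, Inverse Problems **26**, 105013 (2010), arXiv:1004.4175.

[16] W. Beckner, Ann. Math. **102**, 159 (1975).

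[17] I. Białynicki-Birula and J. Mycielski, Commun. Math. Phys. **44**, 129 (1975).

[18] A. Núñez and A. O. Starinets, Phys. Rev. D **67**, 124013 (2003).

[19] G. T. Horowitz and V. E. Hubeny, Phys. Rev. D **62**, 024027 (2000).
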